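\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\one{{\mathbf 1}}
\def\qv#1{\langle #1\rangle}

\begin{document}
\title[Regenerative time changes of Brownian motion]{Regenerative Time Changes of Brownian Motion: A Pure-Jump L\'evy Process That Needs Extra Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar and Warren showed that no L\'evy process with a Brownian component, other than a multiple of Brownian motion, can be embedded in a Brownian motion by a regenerative time change that uses no extra randomness. They asked whether every L\'evy process without a Brownian component can be so embedded. We answer this question in the negative. The counterexample is an explicit symmetric martingale with bounded jumps and paths of finite variation. In the other direction, we embed every L\'evy process that has finite variation and non-zero drift, whatever its L\'evy measure. The counterexample thus becomes embeddable when any drift is added to it, and the embeddable processes are not closed under independent sums.
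\end{abstract}
\maketitle

\section{Introduction and statements of results}

Let $B$ be a real Brownian motion started at $0$, let $(\F_t)$ be its augmented natural filtration, and write $\theta_tB=B_{t+\cdot}-B_t$. Consider a nondecreasing right-continuous family $\tau=(\tau_u)_{u\ge0}$ of finite $(\F_t)$-stopping times, not identically zero. Each $\tau_u$ is a functional of the path of $B$. Following Vidmar and Warren \cite[Definition 2.1 and Remark 2.4]{VW}, we call $\tau$ a \emph{regenerative time change in the natural filtration} if
\begin{equation}
\tau_{u+v}(B)=\tau_u(B)+\tau_v(\theta_{\tau_u}B)\quad\text{a.s., for all }u,v\ge0.
\tag{R}\label{R}
\end{equation}
By the strong Markov property, $(B_{\tau_u})_{u\ge0}$ is then a L\'evy process. We say that a L\'evy process is \emph{embeddable} if it has the law of $B_\tau$ for some such $\tau$.

Monroe \cite{Monroe} proved that every semimartingale is a time change of Brownian motion if the filtration may be enlarged. Vidmar and Warren observed that, for a L\'evy process, his construction is regenerative, and they studied whether the enlargement can be avoided. The following is known.
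\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item A L\'evy process with a non-zero Brownian component is embeddable only if it is a multiple of Brownian motion \cite[Theorem 3.2]{VW}. The reason is that a non-deterministic $\tau$ must have zero drift.
\item First passage times embed the pure drifts, and the inverse local time of $B$ at $0$ embeds the zero process \cite[Examples 2.5 and 2.15]{VW}.
\item Inverse local times of Bessel processes driven by $B$ embed stable processes with one-sided jumps and index different from $1$ \cite[Example 2.16]{VW}.
\end{enumerate}
In \cite[Section 1.1]{VW} it is asked whether all L\'evy processes without a Brownian component are embeddable, and if not, which ones are. No conjecture is made in either direction. The obstruction in (a) gives no information here, since it does not concern driftless $\tau$.

Our first theorem answers the first question.

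\begin{thm}\label{main}
Let $\Pi$ be the symmetric measure carried by $\{\pm2^{-k^4}:k\ge1\}$ with
\[
\Pi(\{2^{-k^4},-2^{-k^4}\})=2^{k^4-2k^2},\qquad k\ge1.
\]
Then $\int|x|\,\Pi(dx)<\infty$, and the L\'evy process that has L\'evy measure $\Pi$ and equals the sum of its jumps is not embeddable.
\end{thm}

\begin{rem}
The proof applies a hypothetical $\tau$ to $B$ and to a second Brownian motion that is uniformly close to $B$. Since $\tau$ is measurable, the two embeddings must be close. We show that a discrepancy planted at the scale of the $n$-th atom of $\Pi$ is passed up through the larger atoms, with a total loss that is bounded independently of $n$. The use of nearby copies to obstruct Brownian measurability goes back to Tsirelson \cite{Ts}, and is also the method of \cite{Warren} and \cite{VW}. Separation of two solutions through a sequence of scales appears in Barlow's equations without strong solutions \cite{Barlow}. Our perturbation is a reflection coupling \cite{LR}, switched on for short periods. The passage from one scale to the next, in Lemmas \ref{shift}--\ref{kick}, is the new part of the argument.
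\end{rem}

Next we give a class of embeddable processes with no regularity assumption on the L\'evy measure.

\begin{thm}\label{positive}
Every L\'evy process of the form $L_u=bu+\sum_{v\le u}\Delta L_v$, with paths of finite variation and $b\ne0$, is embeddable.
\end{thm}

If $L$ is the process of Theorem \ref{main}, then $L_u+bu$ and $-bu$ are both embeddable for every $b\neq0$. This gives the following.

\begin{cor}
The class of embeddable L\'evy processes is closed neither under sums of independent processes nor under convergence in law, even among processes of finite variation.
\end{cor}

\begin{rem}
Theorem \ref{main} shows that the condition $b\ne0$ cannot be dropped from Theorem \ref{positive}. We do not obtain a classification of all embeddable processes. What remains to be classified are the processes of finite variation with zero drift, and those of infinite variation with no Brownian component.
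\end{rem}

\section{Proofs of results}

\subsection{Technical Lemmas}
We start with a standard fact, used in both main proofs.

\begin{lem}\label{lusin}
Let $B^n$ and $B$ be Brownian motions on one probability space, with $B^n\to B$ locally uniformly in probability. Then $\Phi(B^n)\to\Phi(B)$ in probability for every Borel map $\Phi$ from path space to a Polish space.
\end{lem}
\begin{proof}
By Lusin's theorem, $\Phi$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to $1$. Both $B^n$ and $B$ have the Wiener law.
\end{proof}

From here until the end of the proof of Theorem \ref{main}, we suppose that $\tau$ satisfies \eqref{R} and that $L=B_\tau$ is the process in that theorem. The letter $C$ denotes constants that depend only on $\tau$, and ``large $k$'' refers to a threshold that depends only on $\tau$. Put
\[
x_k=2^{-k^4},\quad c_k=2^{-2k^2},\quad \delta_k=2^{-k},\quad w_k=\frac{c_k}{x_k},\quad \eta_k=\sum_{j\ge k}w_jx_j^2 .
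\]
Thus $w_k$ is the rate of jumps of modulus $x_k$, and $\int|x|\,\Pi(dx)=\sum c_k<\infty$. Each $x_{k-1}$ is an integer multiple of $x_k$. For large $k$,
\begin{equation}\label{arith}
x_{k-1}x_{k+1}\le x_k^2,\qquad x_{k-1}^2\le c_kx_k\le\eta_k\le2c_kx_k,\qquad \frac{c_k}{c_{k-1}}=4\delta_k^4,
\end{equation}
and
\begin{equation}\label{sep}
x_k/x_{k-1}=o(c_k^a\delta_k^a)\quad\text{as $k\to\infty$, for every }a>0.
\end{equation}
We write $\|z\|_r$ for the distance from $z$ to $r\Z$.

We use these elementary facts from \cite[Remarks 2.3, 2.4 and Propositions 2.6, 2.7]{VW}. The process $\tau$ is strictly increasing, $\tau_0=0$, and $(\tau,L)$ is a L\'evy process in the filtration $\G_u=\F_{\tau_u}$. Property \eqref{R} extends to finite $(\G_u)$-stopping times in place of $u$. Finally, if $B'$ is another $(\F_t)$-Brownian motion, the same statements hold for $\tau(B')$, $B'$ and the filtration $(\F_t)$.

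Let $A_t=\inf\{u:\tau_u>t\}$. This clock is continuous and adapted, and $0<\E A_1<\infty$. If $S$ is a finite $(\F_t)$-stopping time, then $A_S$ is a $(\G_u)$-stopping time, and $d_S=\tau_{A_S}\ge S$ is an $(\F_t)$-stopping time. When $\tau_{u-}<\tau_u$, we call the path $B_t-L_{u-}$, $t\in[\tau_{u-},\tau_u]$, an \emph{excursion}. Its \emph{height} is its maximum modulus, and its \emph{jump} is its final value $\Delta L_u$. As $u$ runs, the excursions of height at least $h>0$ arrive as a Poisson process. Its rate $N(h)$ is finite because $B$ is continuous.

\begin{lem}\label{height}
$N(h)\le C/h$ for $0<h\le1$.
\end{lem}
\begin{proof}
Let $H_i$ be the time at which the $i$-th excursion of height at least $h$ first reaches $\pm h$, and let $s_i$ be the sign there. Let $D_i=d_{H_i}$ be the end of this excursion and $\xi_i$ its jump. Then $s_i(B_{H_i}-B_{D_i})\ge h-|\xi_i|$. The sum $\sum_is_i(B_{H_i\wedge1}-B_{D_i\wedge1})$ is a stochastic integral with bounded integrand, so it has mean zero. At most one $i$ has $H_i<1<D_i$. Hence
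\[
h\,\E\#\{i:D_i\le1\}\le\E\sum_{u\le A_1}|\Delta L_u|+2\E\sup_{t\le1}|B_t|\le C.
\]
By Wald's identity, the left side is at least $h(N(h)\E A_1-1)$.
\end{proof}

Let $K$ be an adapted, nondecreasing, right-continuous process with $K_0=0$. We say that $K$ has \emph{rate} $\kappa$ and \emph{overshoot} $\beta$ if $K_{\tau_u}$ is a $(\G_u)$-L\'evy process with mean $\kappa u$, and $\E[K_{d_S}-K_S\mid\F_S]\le\beta$ for all bounded stopping times $S$. For instance, the number of completed excursions whose jump lies in a set $J$ with $0\notin\overline J$ has rate $\Pi(J)$ and overshoot $1$. For a measurable random set $\Lambda\subset[0,1]$, define
\[
\mu(\Lambda)=\E\int_0^1\one_\Lambda\,dA .
\]
A \emph{chain} is a set $\Lambda=\bigcup_i(S_i,T_i]$, where $S_1\le T_1\le S_2\le\dots\le1$ are stopping times. Its \emph{size} is $\nu=\sum_i\P(S_i<T_i)$.

\begin{lem}\label{wald}
If $K$ has rate $\kappa$ and overshoot $\beta$, and $\Lambda$ is a chain of size $\nu$, then
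\[
\Big|\E\int\one_\Lambda\,dK-\kappa\mu(\Lambda)\Big|\le\beta\nu .
\]
\end{lem}
\begin{proof}
For stopping times $S\le T\le1$, Wald's identity gives $\E(K_{d_T}-K_{d_S})=\kappa\E(A_T-A_S)$. Moreover,
\[
K_T-K_S=K_{d_T}-K_{d_S}+\one_{\{S<T\}}\big[(K_{d_S}-K_S)-(K_{d_T}-K_T)\big].
\]
The event $\{S<T\}$ lies in both $\F_S$ and $\F_T$. Take expectations and sum over the chain.
\end{proof}

Let $L^k$ be the sum of the jumps of $L$ of modulus at most $x_k$. It is a $(\G_u)$-martingale with variance $\eta_ku$. Define
\[
m^k_t=\E[L^k_u\mid\F_t]\quad\text{for }t\le\tau_u,\qquad Y^k=B-m^k .
\]
The definition is consistent in $u$. Since the filtration is Brownian, $m^k$ is a stochastic integral with respect to $B$, and in particular is continuous. We have $m^k_{\tau_u}=L^k_u$, and so $Y^k_{\tau_u}\in x_{k-1}\Z$.

\begin{lem}\label{mart}
Let $k\ge2$.

\emph{(i)} For every stopping time $S$ with $\E A_S<\infty$,
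\begin{gather*}
m^k_S=L^k_{A_S-}+\E[\Delta L^k_{A_S}\mid\F_S],\qquad \E\qv{m^k}_S\le\eta_k\E A_S,\\
\E[\qv{m^k}_{d_S}-\qv{m^k}_S\mid\F_S]\le x_k^2 .
\end{gather*}
Almost surely, $|m^k_t-L^k_{A_t-}|\le x_k$ for all $t$.

\emph{(ii)} View $Y^k$ as a process on the circle $\R/x_{k-1}\Z$. There is a probability measure $p_k$ on this circle such that, for each Borel set $I$, the process $\int_0^t\one_I(Y^k_s)\,d\qv{m^k}_s$ has rate $\eta_kp_k(I)$ and overshoot $x_k^2$.

\emph{(iii)} There is a constant $C_1\ge2$, independent of $k$, such that $h_k=C_1x_k/c_k$ satisfies
\begin{equation}\label{tail}
p_k(\{z:\|z\|_{x_{k-1}}>h\})\le\frac{h_k}{4h}\qquad\text{for all }h\ge h_k .
\end{equation}
\end{lem}
\begin{proof}
We drop the superscript on $m$ and $Y$. First,
\begin{equation}\label{add}
m_{\tau_u+t}-m_{\tau_u}=m_t(\theta_{\tau_u}B).
\end{equation}
Indeed, when stopped at $\tau_{u+v}-\tau_u$, both sides are $L^2$-bounded martingales in $(\F_{\tau_u+t})$, and by \eqref{R} both have terminal value $L^k_{u+v}-L^k_u$. So $\qv m_{\tau_u}$ is a $(\G_u)$-L\'evy process with mean $\eta_ku$, and $\E\qv m_{d_S}=\eta_k\E A_S$. Optional stopping now gives $m_S=\E[L^k_{A_S}\mid\F_S]$. The variable $L^k_{A_S-}$ is the value of $m$ at the first time that $A$ equals $A_S$, so it is $\F_S$-measurable. The conditional expectation of $\qv m_{d_S}-\qv m_S$ is the conditional variance of $\Delta L^k_{A_S}$, and this jump has modulus at most $x_k$. This proves (i); the bound for all $t$ follows from the bound at rational times by continuity on each excursion interval.

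By \eqref{add}, $Y_{\tau_u+t}\equiv Y_t(\theta_{\tau_u}B)$ modulo $x_{k-1}$. Hence (ii) holds with
\[
\eta_kp_k(I)=\E\int_0^{\tau_1}\one_I(Y_s)\,d\qv m_s .
\]

For (iii), part (i) gives $\|Y_t\|_{x_{k-1}}\le|B_t-L_{A_t-}|+x_k$. Let $2x_k\le h\le1$. Then $\|Y_t\|_{x_{k-1}}>h$ can hold only in an excursion that has already reached $\pm h/2$. By (i), the rest of each such excursion contributes at most $x_k^2$ to $\qv m$ in conditional mean. The left side of \eqref{tail} is therefore at most $x_k^2N(h/2)/\eta_k\le Cx_k/(c_kh)$. For $h>1$ it is zero.
\end{proof}

\subsection{The Coupling}
Fix a large $n$. We construct an $(\F_t)$-Brownian motion $B'=\int\sigma\,dB$, with $\sigma$ predictable and $\{-1,1\}$-valued. A prime denotes the same functional evaluated at $B'$, as in $\tau'$, $A'$, $L'$, $m'^k$ and $\mu'$. The preceding lemmas hold for the primed objects, in the filtration $(\F_t)$ and with the same constants. We refer to the unprimed and primed objects as the two \emph{systems}. Put
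\[
W=B-B',\qquad Z^k=Y^k-Y'^k=W-(m^k-m'^k).
\]

Write $M=m^{n+1}-m'^{n+1}$. Starting from $S_1=0$, define
\begin{align*}
T_j&=\inf\{t\ge S_j:Z^{n+1}_{S_j}+2(B_t-B_{S_j})\in x_n(\Z+\tfrac12)\},\\
S_{j+1}&=\inf\{t\ge T_j:|M_t-M_{S_j}|\ge x_n/4\}.
\end{align*}
Take $\sigma=-1$ on the intervals $(S_j,T_j]$ and $\sigma=1$ elsewhere. Since $m^{n+1}$ is a non-anticipating functional, this defines $B'$ step by step. The quantities we follow are
\[
f_k=\mu\big(\{t\le1:\|Z^{k+1}_t\|_{x_k}<\delta_kx_k\}\big),\qquad k\le n .
\]

\begin{lem}\label{base}
We have $S_j\to\infty$ a.s., and
\begin{equation}\label{qvs}
\E\qv W_1\le C\eta_{n+1},\qquad \E\qv{Z^k}_1\le C\eta_k\quad(2\le k\le n+1).
\end{equation}
Moreover, $f_n\le C\delta_n$.
\end{lem}
\begin{proof}
The martingale $M$ moves by at least $x_n/4$ between $S_j$ and $S_{j+1}$, and $\E\qv M_t\le4\eta_{n+1}\E A_t$. Apply this to the Brownian motion obtained from finitely many reflections, and let their number grow. We get
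\[
\E\#\{j:S_j<t\}\le1+64\eta_{n+1}x_n^{-2}\,\E A_t .
\]
So $S_j\to\infty$. By \eqref{arith}, $\nu_0=\E\#\{j:S_j<1\}\le C\eta_{n+1}/x_n^2$.

On $[S_j,T_j]$, $B$ stays in an interval of length $x_n/2$. Hence $\E[T_j-S_j\mid\F_{S_j}]\le x_n^2/16$ and $\E\qv W_1\le\nu_0x_n^2/4$. With Lemma \ref{mart}(i), this gives \eqref{qvs}.

For $T_j\le t<S_{j+1}$, the number $Z^{n+1}_t+M_t-M_{S_j}$ belongs to $x_n(\Z+\frac12)$, so $\|Z^{n+1}_t\|_{x_n}>x_n/4$. Thus $f_n\le\mu(\Lambda)$, where $\Lambda=\bigcup_j(S_j\wedge1,T_j\wedge1]$. No excursion of the first system with jump $\pm x_n$ fits inside $[S_j,T_j]$, so at most one is completed there. Lemma \ref{wald} yields $w_n\mu(\Lambda)\le2\nu_0$. Therefore $f_n\le C\eta_{n+1}/(c_nx_n)\le C\delta_n$.
\end{proof}

In the rest of this subsection $k$ is large and $k\le n$. We abbreviate
\[
\ell=x_{k-1},\quad y=\delta_kx_k/4,\quad m=m^k,\quad Y=Y^k,\quad Z=Z^k,\quad p=p_k .
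\]
Arcs are subsets of $\R/\ell\Z$. For an arc $E$ of length $\lambda$ we have
\begin{equation}\label{occ}
\E\int_0^1\one_E(Z_t)\,d\qv Z_t\le C\lambda\eta_k/\ell .
\end{equation}
To see this, take an $\ell$-periodic $C^1$ function $F$ with $F''=\one_E-\lambda/\ell$. Its oscillation is at most $\lambda\ell$. By It\^o's formula, the left side of \eqref{occ} is at most $(\lambda/\ell)\E\qv Z_1+2\lambda\ell$. Now use \eqref{qvs} and $\ell^2\le\eta_k$.

The next lemma says that $Z$ cannot linger at values $z$ for which $p$ differs from its translate by $z$.

\begin{lem}\label{shift}
Let $E_0$ be a closed arc, and suppose that its closed $\varepsilon$-neighbourhood $E$ has length $\lambda\ge x_k/c_k$. Let $I,I'$ be Borel subsets of the circle with $I'+E\subset I$ and $p(I')-p(I)\ge\gamma>0$. Then
\[
\mu(\{t\le1:Z_t\in E_0\})\le\frac{C}{\gamma^2}\Big(1+\frac{x_k^2}{\varepsilon^2}\Big)\frac\lambda\ell .
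\]
\end{lem}
\begin{proof}
Form a chain $\Lambda$ as follows, with all times truncated at $1$. An interval starts at the first time, at or after the end of the previous one, when $Z\in E_0$. It ends when $Z$ has moved by $\varepsilon$ from its value at the start. Then $Z\in E$ on $\Lambda$, and it suffices to bound $\mu(\Lambda)$. By orthogonality of martingale increments and \eqref{occ}, the size of $\Lambda$ satisfies
\[
\nu\le1+C\lambda\eta_k/(\ell\varepsilon^2).
\]
For a predictable set $\Gamma\subset[0,1]$ and a continuous martingale $Q$, introduce the seminorm $|Q|_\Gamma=(\E\int\one_\Gamma\,d\qv Q)^{1/2}$. Since $m-m'=W-Z$, \eqref{qvs} and \eqref{occ} give
\[
|m-m'|_\Lambda^2\le C\eta_{k+1}+C\lambda\eta_k/\ell .
\]
We have $\lambda\eta_k\ge x_k^2$, and $\eta_{k+1}\le2x_k^2/\ell$ by \eqref{arith}. So both $|m-m'|^2_\Lambda$ and $x_k^2\nu$ are at most
\[
e^2=C\Big(1+\frac{x_k^2}{\varepsilon^2}\Big)\frac{\lambda\eta_k}{\ell}.
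\]
Put $a=(\eta_k\mu(\Lambda))^{1/2}$ and $a'=(\eta_k\mu'(\Lambda))^{1/2}$. On $\Lambda$, the condition $Y'\in I'$ implies $Y=Y'+Z\in I$. Lemmas \ref{wald} and \ref{mart}(ii), applied to each system, now give
\[
a'\sqrt{p(I')}\le|m'|_{\Lambda\cap\{Y'\in I'\}}+e\le|m|_{\Lambda\cap\{Y\in I\}}+2e\le a\sqrt{p(I)}+3e .
\]
In the same way, $a\le|m|_\Lambda+e\le|m'|_\Lambda+2e\le a'+3e$. Consequently
\[
a\gamma/2\le a\big(\sqrt{p(I')}-\sqrt{p(I)}\big)\le6e,
\]
which is the assertion.
\end{proof}

\begin{lem}\label{middle}
$\mu(\{t\le1:y\le\|Z_t\|_\ell\le\delta_{k-1}\ell\})\le C\delta_k$.
\end{lem}
\begin{proof}
We treat $Z\in[y,\delta_{k-1}\ell]$; the reflected arc is handled by reflecting the argument. Write $h=h_k$. By \eqref{sep}, all intervals below lie in $(-\ell/2,\ell/2)$, and $5h\le\delta_{k-1}\ell$.

First take $E_0=[4h,\delta_{k-1}\ell]$ and $\varepsilon=h$. Let $I'=[-h,h]$, and let $I$ be its complement. By \eqref{tail}, $p(I')\ge3/4$, so Lemma \ref{shift} applies with $\gamma=1/2$. It gives the bound $C\delta_{k-1}$.

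Next take $E_0=[y,4h]$ and $\varepsilon=y/2$, so that $E\subset[y/2,5h]$ and $\lambda=4h$. Put $\gamma=y/(16h)$ and $r=h/\gamma$. We can cover $[-h,h]$ by at most $5h/y$ intervals $[b,b+y/2)$ with $|b|\le h$. One of them has $p$-measure at least $3y/(20h)\ge2\gamma$. For this $b$, let
\[
I'=[b,r],\qquad I=[b+y/2,\,r+5h].
\]
Then $I'+E\subset I$, and \eqref{tail} gives $p(I')-p(I)\ge2\gamma-h/(4r)\ge\gamma$. Lemma \ref{shift} gives the bound $Cc_k^{-3}\delta_k^{-4}x_k/\ell$, which is at most $C\delta_k$ by \eqref{sep}.
\end{proof}

It remains to control the times at which $Z$ is very close to $\ell\Z$. Here the jumps of modulus at least $\ell$ come in. If $Z^{k+1}$ is away from its own lattice, they force a move much more often than $Z$ can return.

\begin{lem}\label{kick}
$\mu(\{t\le1:\|Z_t\|_\ell\le y,\ \|Z^{k+1}_t\|_{x_k}\ge\delta_kx_k\})\le C\delta_k$.
\end{lem}
\begin{proof}
Form a chain $\Lambda$, again truncated at $1$. An interval starts as soon as both inequalities in the statement hold. It ends when one of $Z$, $Z^{k+1}$, $W$ has moved by $y$ from its value at the start. It suffices to bound $\mu(\Lambda)$. On each interval,
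\begin{equation}\label{inside}
\|Z\|_\ell\le2y,\qquad\|Z^{k+1}\|_{x_k}\ge3y,\qquad\operatorname{osc}Z\le2y,\qquad\operatorname{osc}W\le2y .
\end{equation}
In particular, the oscillation of $m-m'$ on an interval is at most $4y\le x_k$. By \eqref{qvs}, \eqref{occ} and \eqref{arith}, the size of $\Lambda$ satisfies
\begin{equation}\label{nu}
\nu\le1+\frac C{y^2}\Big(\frac{y\eta_k}{\ell}+\eta_{k+1}\Big)\le\frac{Cc_k}{\delta_k^2\ell}.
\end{equation}

For a stopping time $S\le1$, let $q_S=\P(|\Delta L_{A_S}|=x_k\mid\F_S)$, and define $q'_S$ likewise. Lemma \ref{mart}(i) gives $\|m^k_S-m^{k+1}_S\|_{x_k}\le x_kq_S$, and the same for the second system. Now
\[
Z^{k+1}-Z=(m^k-m^{k+1})-(m'^k-m'^{k+1}),
\]
and by \eqref{inside} the left side is at distance at least $y$ from $x_k\Z$ on $\Lambda$. Hence
\begin{equation}\label{pending}
q_S+q'_S\ge\delta_k/4\qquad\text{a.s. on }\{S\in\Lambda\}.
\end{equation}

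Call a time \emph{big} if either system completes an excursion with a jump of modulus at least $\ell$ at that time. The big times form a discrete sequence of stopping times. If the first system completes such an excursion at $S$, then $q_S=0$, and similarly for the second. So by \eqref{pending}, exactly one system does so at each big time in $\Lambda$.

Let $X_t=B_t-\sum_{u:\tau_u\le t}\Delta L_u$, and let $U_t$ be the sum of the jumps of modulus at least $\ell$ completed by time $t$ in the first system. By Lemma \ref{mart}(i), $|X-(Y-U)|\le x_k$. Therefore
\[
|(X-X')-Z+(U-U')|\le2x_k .
\]
At two consecutive big times in one interval of $\Lambda$, the values of $U-U'$ differ by at least $\ell$. The values of $X-X'$ then differ by at least $\ell-2y-4x_k\ge2\ell/3$. Call a big time in $\Lambda$ \emph{separating} if $|X-X'|\ge\ell/3$ there. We have shown that an interval with $j$ separating times contains at most $2j+1$ big times.

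We claim that, given the past, a separating time $S$ is the last big time of its interval with probability at least $\delta_k/8$. Suppose that the first system completes its excursion at $S$; the other case is symmetric. Then $X_S=0$ and $q_S=0$, so $|X'_S|\ge\ell/3$ and $q'_S\ge\delta_k/4$. The second system is in the course of an excursion, which ends at $d'=d'_S$. Let $\Gamma_1$ be the event that this excursion has jump $\pm x_k$. Then $\P(\Gamma_1\mid\F_S)\ge\delta_k/4$, and
\begin{equation}\label{far}
|B'_{d'}-B'_S|\ge\ell/3-x_k\quad\text{on }\Gamma_1 .
\end{equation}
Also, $|m'-m'_S|\le2x_k$ on $[S,d']$ by Lemma \ref{mart}(i).

The first system starts afresh at $S$. Let $V$ be the first $v$ with $|L^k_{A_S+v}-L^k_{A_S}|\ge4x_k$, and put $\rho=\tau_{A_S+V}$. Optional stopping gives $\E[V\mid\F_S]\le25x_k^2/\eta_k$. Let $\Gamma_2$ be the event that all excursions of the first system in $[S,\rho]$ have height less than $\ell/8$. By Wald's identity, Lemma \ref{height} and \eqref{sep},
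\[
\P(\Gamma_2^c\mid\F_S)\le N(\ell/8)\,\frac{25x_k^2}{\eta_k}\le\frac{Cx_k}{c_k\ell}\le\frac{\delta_k}8 .
\]
On $\Gamma_2$ we have $|B-B_S|\le\ell/8+4x_k$ on $[S,\rho]$.

On $\Gamma_1\cap\Gamma_2$, the interval containing $S$ must end before $\rho\wedge d'$. Suppose that it does not. If $d'\le\rho$, then \eqref{inside} gives $|B'_{d'}-B'_S|\le\ell/8+4x_k+2y$, contrary to \eqref{far}. If $\rho<d'$, then between $S$ and $\rho$ the martingale $m$ moves by at least $4x_k$ and $m'$ by at most $2x_k$. This contradicts the bound on the oscillation of $m-m'$. Since on $\Gamma_2$ there is no big time in $(S,\rho\wedge d')$, the claim follows.

Each interval has at most one last big time. So the expected number of separating times is at most $8\nu/\delta_k$, and the expected number of big times in $\Lambda$ is at most $C\nu/\delta_k$. The big times of the first system have rate at least $w_{k-1}=c_{k-1}/\ell$ and overshoot $1$. Lemma \ref{wald}, \eqref{nu} and \eqref{arith} give
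\[
\mu(\Lambda)\le\frac{C\nu}{\delta_kw_{k-1}}\le\frac{Cc_k}{\delta_k^3c_{k-1}}\le C\delta_k.\qedhere
\]
\end{proof}

\subsection{The Main Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\le n$ be large. A time counted in $f_{k-1}$ is counted in $f_k$, or belongs to the set in Lemma \ref{middle}, or belongs to the set in Lemma \ref{kick}. Hence
\[
f_{k-1}\le f_k+C2^{-k}.
\]
Together with Lemma \ref{base}, this gives $f_k\le C2^{-k}$ for all large $k$ and all $n\ge k$, with $C$ independent of both. Fix $k$ so large that
\begin{equation}\label{half}
f_k\le\tfrac12\E A_1\qquad\text{for all }n\ge k .
\end{equation}
Now let $n\to\infty$. By \eqref{qvs}, $\sup_{t\le1}|B_t-B'_t|\to0$ in probability. The path of $Y^{k+1}$ on $[0,1]$ is a measurable function of the path of $B$ on $[0,1]$. So Lemma \ref{lusin} gives $\sup_{t\le1}|Z^{k+1}_t|\to0$ in probability. The clock $A$ does not depend on $n$, and dominated convergence gives $f_k\to\E A_1>0$. This contradicts \eqref{half}.
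\end{proof}

We turn to the positive result. The notation specific to the counterexample is no longer in force.

\begin{proof}[Proof of Theorem \ref{positive}]
By symmetry and a linear change of the parameter $u$, we may take $b=-1$. Let $\Pi$ be the L\'evy measure. In Steps 1--3 we assume that $\Pi$ is carried by $(-1,1)$ and that $\int|x|\,\Pi(dx)\le1/4$.

\smallskip
\emph{Step 1: marking excursions.}
Let $\mathbf n$ be the It\^o measure of the excursions of $B$ above its running minimum, with minus that minimum as local time. Then $\mathbf n(\sup e\ge h)=1/h$. Given $\{\sup e\ge h\}$, the excursion up to its first passage at $h$ is a three-dimensional Bessel process \cite[Chapter XII, Section 4]{RY}. Apply to the time taken between the first passages at $2^{-i-1}$ and $2^{-i}$ its own continuous distribution function, and call the result $U_i$. Given $\{\sup e\ge2^{-j}\}$, the variables $U_i$, $i\ge j$, are independent and uniform on $(0,1)$.

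For $j\ge0$, let $\Pi_j$ be the restriction of $\Pi$ to $\{2^{-j-1}\le|x|<2^{-j}\}$, and put $s_j=2^{-j}\Pi_j(\R)$. Then $\sum s_j\le1/2$. Define
\[
r_j=\frac{s_j}{1-\sum_{i>j}s_i},\qquad \Gamma_j=\{\sup e\ge2^{-j},\ U_j\le r_j,\ U_i>r_i\text{ for all }i>j\}.
\]
The sets $\Gamma_j$ are disjoint. The product $\prod_{i>j}(1-r_i)$ telescopes to $1-\sum_{i>j}s_i$, so $\mathbf n(\Gamma_j)=\Pi_j(\R)$. On $\Gamma_j$, choose a \emph{mark} $\xi(e)$ as a function of $U_j$, with $|\xi|<2^{-j}$, so that the image of $\mathbf n|_{\Gamma_j}$ under $\xi$ is $\Pi_j$. Membership of $\Gamma_j$ and the mark are both known when $e$ first reaches $2^{-j}$.

For each $n$ we define a right-continuous \emph{floor} $\varphi^n\le B$ and a continuous clock $A^n$, both starting at $0$. The floor follows the running minimum of $B$, and the clock increases by the amount that the floor descends. This continues until an excursion $e$ above the floor is seen to lie in some $\Gamma_j$ with $j\le n$, which happens when $e$ reaches $2^{-j}$. The floor then jumps by $\xi(e)$, and is still below $B$. We wait until $B$ meets the new floor, and start the procedure afresh from there.

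Let $\tau^n$ be the right-continuous inverse of $A^n$. At time $\tau^n_u$ the Brownian motion is on the floor, so
\begin{equation}\label{clock}
A^n_{\tau^n_u+t}=u+A^n_t(\theta_{\tau^n_u}B).
\end{equation}
By excursion theory, $L^n=B_{\tau^n}=\varphi^n_{\tau^n}$ is a compound Poisson process with drift $-1$ and L\'evy measure $\sum_{j\le n}\Pi_j$. In particular $L^n_u\to L_u$ in law.

The floor equals $-A^n_t$ plus the sum of the marks applied by time $t$, and it is at least $\min_{s\le t}B_s-1$. By Wald's identity,
\[
\E A^n_t\le\E\big|\min_{s\le t}B_s\big|+1+\tfrac14\E A^n_t .
\]
As $\E A^n_t$ is finite, it is bounded in $n$. Also, $\tau^n_u$ is at most the first passage time of $B$ at the level $-u-1-\sum_{v\le u}|\Delta L^n_v|$. So $(\tau^n_u)_n$ is tight for each $u$.

\smallskip
\emph{Step 2: the clocks converge.}
Let $n<n'$ and put
\[
D=\varphi^n-\varphi^{n'},\qquad J_t=\sum_{s\le t}|D_s-D_{s-}|,\qquad K_t=\int_0^t\one_{\{D_s\ne0\}}\,d(A^n_s+A^{n'}_s).
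\]
When the floors differ, $B$ cannot be on the lower one, so only the clock of the higher one runs. It brings the floors closer at unit rate. Hence
\[
|D_t|+K_t\le J_t,\qquad\sup_{s\le t}|A^n_s-A^{n'}_s|\le2J_t .
\]
An excursion that starts at a time when $D=0$ is an excursion above both floors. If it lies in $\Gamma_j$ with $j\le n$, the two floors make the same jump at the same time. Thus $D$ can jump for only two reasons: a mark from some $\Gamma_j$ with $n<j\le n'$, or the mark of an excursion that started when $D\ne0$. Apply the compensation formula in each of the two clocks. With $\varepsilon_n=\int_{|x|<2^{-n-1}}|x|\,\Pi(dx)$, we obtain
\[
\E J_t\le\varepsilon_n\E A^{n'}_t+\tfrac14\E K_t\le\varepsilon_n\E A^{n'}_t+\tfrac14\E J_t .
\]
Since $\E J_t<\infty$ and $\varepsilon_n\to0$, the clocks $A^n$ converge locally uniformly in probability to a continuous, nondecreasing, adapted process $A$.

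\smallskip
\emph{Step 3: passage to the limit.}
Let $\tau$ be the right-continuous inverse of $A$. For all but countably many $u>0$, $\tau$ is a.s. continuous at $u$, and then $\tau^n_u\to\tau_u$ in probability. By tightness, $\tau$ is finite. For such $u$, the Brownian motions $\theta_{\tau^n_u}B$ converge to $\theta_{\tau_u}B$ locally uniformly in probability. The functional $A^n-A$ tends to zero in Wiener measure, so Lemma \ref{lusin} and \eqref{clock} give
\[
A_{\tau_u+t}=u+A_t(\theta_{\tau_u}B).
\]
This extends to every $u\ge0$ by right-continuity of $\tau$ and Lemma \ref{lusin}. Taking inverses gives \eqref{R}. For the values of $u$ above, $B_{\tau_u}=\lim L^n_u$ has the law of $L_u$. So the L\'evy process $B_\tau$ has the law of $L$.

\smallskip
\emph{Step 4: general $\Pi$.}
Choose $r\in(0,1)$ with $\int_{|x|<r}|x|\,\Pi(dx)\le1/8$. Write $\Pi=\Pi^s+\Pi^l$, where $\Pi^s$ is the restriction to $(-r,r)$. We may assume that the finite measure $\Pi^l$ is non-zero. Every interval carries uncountably many mutually singular atomless probability measures, and all but countably many of them are singular to $\Pi$. So there is an atomless measure $\kappa$ with the same mass as $\Pi^l$ and with $\int x\,\kappa(dx)\le1/8$, carried by a Borel set $F\subset(0,r)$ with $\Pi(F)=0$. Choose a Borel map $g$ that sends $\kappa$ to $\Pi^l$.

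Steps 1--3 give a time change $\tau^\circ$ that embeds the process with drift $-1$ and L\'evy measure $\Pi^s+\kappa$. Let $V$ be the first time at which this process has a jump in $F$, and let $z$ be that jump. Put $\tau_u=\tau^\circ_u$ for $u<V$, and
\[
\tau_V=\inf\{t\ge\tau^\circ_V:B_t=B_{\tau^\circ_{V-}}+g(z)\}.
\]
This stopping time is finite, by recurrence. Start the construction afresh with $\theta_{\tau_V}B$, and iterate. The restarts occur at the points of a Poisson process of finite rate in the parameter $u$. Between restarts $\tau$ follows a copy of $\tau^\circ$, so \eqref{R} for $\tau^\circ$ and the strong Markov property give \eqref{R} for $\tau$. The process $B_\tau$ is obtained by replacing each jump $z\in F$ by $g(z)$. It has drift $-1$ and L\'evy measure $\Pi^s+\Pi^l=\Pi$.
\end{proof}

\end{document}
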